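# Exact trap aspect ratio for the onset of multi-droplet states in dipolar Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which cylindrical harmonic traps can hold several dipolar quantum droplets. For well-separated droplets in the extended Gross-Pitaevskii theory, the onset is at the trap aspect ratio $\lambda=\sqrt3$, independently of species, scattering length and atom number. For $1/\sqrt2<\lambda\le\sqrt3$ no array is metastable, whatever the number, sizes and three-dimensional arrangement of its droplets. Above $\sqrt3$ metastable pairs and triangles exist, and the barrier protecting a pair has a closed form. The largest number of equal droplets grows as $\lambda^2$. An exact sum rule extends the necessary condition to droplets of finite length at any trap strength.

Lowering the scattering length of a dipolar Bose-Einstein condensate (BEC) can produce a dilute liquid stabilized by quantum fluctuations. The outcome depends on the trap. Oblate traps yield several droplets [1], while elongated traps yield one [2]. For cylindrical traps with aspect ratio $\lambda=\omega_z/\omega_r$, the extended Gross-Pitaevskii equation (eGPE) predicts a crossover between BEC and droplet at small $\lambda$, and a bistable region beyond a critical point [3,4].

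Ferrier-Barbut *et al.* [5] measured the change from one droplet to several at $\lambda=1.87(14)$, and identified it with this critical point, found numerically at $2.0$. These values belong to one atom number and one axial frequency. The arrays themselves were studied numerically and with a point-dipole model by Baillie and Blakie [6], whose model assumes that the droplets lie in the plane $z=0$. Buckling is known for extended classical dipolar chains and crystals [7,8], but those analyses test a given lattice. To our knowledge, no threshold valid for all arrangements of droplets has been derived.

In the present work we obtain this threshold exactly in the limit of well-separated droplets, that is, of weak traps:

$$\lambda_*=\sqrt3 .\tag{1}$$

For two point dipoles this is an elementary calculation. The main results are that no other arrangement does better, that the threshold holds in the full eGPE, and that $\lambda$ also controls the number of droplets.

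We set $\hbar=m=1$, measure lengths in units of $3a_{\rm dd}$, and write $\omega=\omega_r$ and $n=|\psi|^2$. The energy is

$$E[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+\omega^2w\,n+\tfrac g2n^2+\tfrac12n\,(D*n)+\tfrac25\gamma n^{5/2}\Big],$$

with $w=\frac12(\rho^2+\lambda^2z^2)$, $D=(1-3\cos^2\theta)/r^3$ and $\gamma>0$. The kernel $D$ is harmonic away from the origin. Its Fourier transform $\frac{4\pi}3(3k_z^2/k^2-1)$ is bounded.

Let $E_0$ be the energy without the trap, and $e(M)$ its infimum for $M$ atoms. We use the following results of Triay [9]. For $0<a<a_{\rm dd}$ there is an $N_c$ such that $e(M)<0$ for $M>N_c$. In that range minimizers exist and decay exponentially, and minimizing sequences are precompact up to translations. Dilating a trial state also gives

$$e(M')\ge (M'/M)\,e(M)\qquad (M'\le M).\tag{2}$$

An *array* of $\nu$ droplets is a wavefunction with centres $Y_1,\dots,Y_\nu$, such that the Voronoi cell of $Y_i$ holds $N_i$ atoms and

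$$\int e^{\kappa\,{\rm dist}(x,Y)}\big(|\psi|^2+|\nabla\psi|^2\big)\le C_0$$

for fixed $\kappa,C_0>0$. Its spacing is $d=\min_{i\ne j}|Y_i-Y_j|$, and $N=\sum N_i$. The droplets may be excited and have arbitrary phases. We keep each $N_i$ fixed, since tunnelling between distant droplets is exponentially weak.

The natural spacing is $\ell=\omega^{-2/5}$. To define an energy landscape, put $s=\sqrt\ell$ and fix a small $\sigma>0$. Let $F(X)$ be the infimum of $E$ over all wavefunctions with $N_i$ atoms in the Voronoi cell of $\ell X_i$, and at most $\sigma$ atoms outside the balls $B(\ell X_i,s)$. A *well* is a compact set of configurations on whose boundary $F$ exceeds its infimum over the set by at least $c\,\omega^{6/5}$. Here and below, $c$ and $C$ are positive constants independent of $\omega$.

**Theorem.** *Fix $0<a<a_{\rm dd}$, $\nu\ge2$ and $N_1,\dots,N_\nu>N_c$.*

*(i) Let $1/\sqrt2<\lambda\le\sqrt3$ and $0<\epsilon\le1/10$. There are $c,d_0>0$ such that every array with $d\ge d_0$ can lower its energy by $c/d^3$ by moving each droplet by at most $\epsilon d$.*

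*(ii) Let $\lambda>\sqrt3$ and let $\omega$ be small. For $\nu=2$ and $\nu=3$, $F$ has a well around the pair or equilateral triangle of side $d=(3N)^{1/5}\ell$ in the plane $z=0$. The barrier against merging of the pair is asymptotically*

$$\Delta E=\frac56\,\frac{N_1N_2}{N}\,\omega^2d^2\left[\frac{\lambda^2+2}{5}\Big(\frac{2}{\lambda^2-1}\Big)^{2/5}-1\right].\tag{3}$$

*For $N_1=N_2$ the stationary eGPE has a two-droplet solution that is a local minimum of $E$ among even wavefunctions.*

*(iii) Let all $N_i$ be equal. If $\nu\le\lambda^2/85$, then $F$ has a well for small $\omega$. If $\nu>22(\lambda^2+2)^{3/2}/\lambda$, the conclusion of (i) holds, for any $\lambda>0$.*

We begin with an identity that needs no weak-trap limit. Consider non-overlapping droplets, each axisymmetric about a vertical axis through its centre of mass $Y_i$. Translating them rigidly changes only

$$\omega^2\sum_iN_iw(Y_i)+\sum_{i<j}U_{ij}(Y_i-Y_j),$$

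where the mutual dipolar energy $U_{ij}(R)$ is harmonic and axisymmetric. Put $I_\perp=\sum N_i\rho_i^2$ and $I_z=\sum N_iz_i^2$. At an equilibrium, dilating the centres gives

$$A\equiv\omega^2(I_\perp+\lambda^2I_z)=-\sum_{i<j}R\,\partial_RU_{ij}.\tag{4}$$

Define an effective exponent $p$ by $\sum R^2\partial_R^2U_{ij}=(p+1)A$. For point dipoles $p=3$ in every configuration.

Now rotate the centres about the $x$ axis or the $y$ axis, keeping each droplet upright, and add the two second derivatives of the energy. On axisymmetric functions this operation is the angular Laplacian $\Delta_S$. For the trap, $\Delta_Sz^2=2\rho^2-4z^2$ gives $\omega^2(\lambda^2-1)(I_\perp-2I_z)$. For the interaction, Laplace's equation gives

$$\sum\Delta_SU_{ij}=-\sum\big(R^2\partial_R^2+2R\,\partial_R\big)U_{ij}=-(p-1)A .$$

The total must be nonnegative at a local minimum, so

$$(\lambda^2-p)\,I_\perp\ \ge\ \big[(p+1)\lambda^2-2\big]\,I_z .\tag{5}$$

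We apply this to the point-dipole energy

$$\mathcal E(X)=\sum_iN_iw(X_i)+U(X),\qquad U=\sum_{i<j}N_iN_jD(X_i-X_j).$$

A local minimum must satisfy $(\lambda^2-3)I_\perp\ge(4\lambda^2-2)I_z$, which is impossible for $1/2<\lambda^2<3$. The two rotations have total squared norm $I_\perp+2I_z$. Every equilibrium of point dipoles in this range therefore has a mode growing at a rate of at least $\omega\sqrt{\min(3-\lambda^2,\,2\lambda^2-1)}$.

At $\lambda^2=3$, a local minimum would have to be planar. Choose the $x$ axis so that $I_x=\sum N_ix_i^2>0$. Force balance gives $I_x=3\sum N_iN_jx_{ij}^2/R_{ij}^5$ and $U=I_\perp/3$. Rotate by $\alpha$ about the $y$ axis, and put $\tau=(I_x/I_\perp)\sin^2\alpha$. The trap energy is multiplied by $1+2\tau$, and $U$ by $1-3\tau$. After optimizing the overall size, $\mathcal E$ is multiplied by $(1+2\tau)^{3/5}(1-3\tau)^{2/5}$, which is less than 1 for small $\tau>0$. Hence $\mathcal E$ has no local minimum for $1/\sqrt2<\lambda\le\sqrt3$.

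We next show that the conclusion of (i) holds whenever $\mathcal E$ has no local minimum. Given an array, put

$$X=Y/d,\qquad \Lambda=\omega^2d^5,\qquad \Theta=\Lambda\max_i|X_i|,\qquad \mathcal E_\Lambda=\Lambda\sum_i N_iw(X_i)+U .$$

Since $\max|X_i|\ge1/2$, we have $\Lambda\le2\Theta$. We claim that some displacements $|u_i|\le\epsilon$ lower $\mathcal E_\Lambda$ by at least $c(1+\Theta)$. Otherwise there is a sequence of configurations along which the best gain is $o(1+\Theta)$. After passing to a subsequence, there are three cases.

If $\Theta\to\infty$, moving the outermost particle inward gains at least $c\Theta$ in the trap and changes $U$ by $O(1)$. If $\Theta$ is bounded and $\Lambda$ has a positive limit, the configurations converge to a rescaled local minimum of $\mathcal E$, which does not exist. If $\Theta$ is bounded and $\Lambda\to0$, keep the particles that stay at bounded distance from a closest pair. Their limit is a local minimum of $U$ plus a linear function. Its Hessian is traceless, because $D$ is harmonic, and has a nonzero block coupling the closest pair. It thus has a negative eigenvalue, as in Earnshaw's theorem. Each case is contradictory, which proves the claim.

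To perform these displacements on $\psi$, use the map

$$x\mapsto x+d\sum_iu_i\,\zeta\big((x-Y_i)/d\big).$$

Here $\zeta$ is smooth, equals 1 for radii below $1/4$, vanishes beyond $1/2$, and has $|\nabla\zeta|\le5$. This is a diffeomorphism, and we transport $\psi$ with the Jacobian factor that conserves atoms. The kinetic and local energies change only in the tails, by exponentially small amounts.

Split $n$ into cores of radius $\sqrt d$ and a remainder. By the decay assumption and Sobolev's inequality, the remainder has $L^1$ and $L^2$ norms $O(e^{-c\sqrt d})$. The cores move rigidly, so their self-energies are unchanged. Their mutual energies differ from the point values by $O(d^{-7/2})$. Their change in trap energy differs from the point value by $O(\omega^2d^{3/2})=O(\Lambda d^{-7/2})$. The change of $E$ is therefore

$$d^{-3}\big[\mathcal E_\Lambda(X+u)-\mathcal E_\Lambda(X)+o(1)(1+\Theta)\big]\qquad(d\to\infty).$$

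This proves (i).

The existence statements rest on the expansion

$$F(X)=\sum_ie(N_i)+\omega^{6/5}\big[\mathcal E(X)+o(1)\big],\tag{6}$$

which holds uniformly on compact sets of configurations without collisions. The upper bound follows by placing free droplets, truncated at radius $s$, at the points $\ell X_i$.

For the lower bound we may assume that $E[\psi]$ is bounded, so that $\psi$ is bounded in $H^1$. Let $Q(t)$ be the integral of $n+n^2$ over the region at distance greater than $t$ from all centres. Put $h=\sqrt s$ and fix a small $\eta>0$. There is a $t\in[s,2s]$ such that

$$q\equiv Q(t-h)-Q(t+h)\le\eta\,Q(t+h)+e^{-c\sqrt s}.\tag{7}$$

Indeed, otherwise $Q$ would fall by a factor $1+\eta$ across each of about $\sqrt s/2$ consecutive shells. The last shell would then satisfy (7) for small $c$.

Choose cutoffs $\chi_i$ equal to 1 on $B(\ell X_i,t)$ and supported in $B(\ell X_i,t+h)$. Define $\chi_0$ by $\sum_{i\ge0}\chi_i^2=1$, with all gradients $O(1/h)$. Write $n_i=\chi_i^2n$ and $P=\int(n_0+n_0^2)$, so that $P\ge Q(t+h)$. The localization formula for the kinetic energy and the inequality $n^{5/2}\ge\sum n_i^{5/2}$ give

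$$E[\psi]\ge\sum_{i\ge0}E_0[\chi_i\psi]+\sum_{i\ge1}\omega^2\!\!\int wn_i+\sum_{1\le i<j}\int n_i\,D*n_j+\sum_{i\ge1}\int n_0\,(gn_i+D*n_i)-Cq .$$

We bound the four sums in turn. Let $m_i$ be the number of atoms of $n_0$ in cell $i$. By (2),

$$E_0[\chi_i\psi]\ge e(N_i)+|e(N_i)|\,m_i/N_i\qquad(i\ge1).$$

For a function $\phi$ with at most $\sigma$ atoms, the Hölder and Sobolev inequalities give

$$\int|\phi|^4\le C\sigma^{2/5}\Big(\int|\nabla\phi|^2\Big)^{3/5}\Big(\int|\phi|^5\Big)^{2/5}.$$

Thus $E_0[\chi_0\psi]\ge\int n_0^2$ for small $\sigma$, and the first sum is at least $\sum e(N_i)+cP$. The second and third sums together equal $\omega^{6/5}[\mathcal E(X)+O(s/\ell)+O(P)]$.

In the last sum, the part of $n_i$ inside radius $t-h$ is at distance at least $h$ from the support of $n_0$, and contributes $O(P/h^3)$. The rest contributes $O(\sqrt{Pq})$. By (7), for small $\eta$ and $\omega$ these errors are absorbed by $cP$, up to exponentially small terms. We obtain

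$$E[\psi]\ge\sum_ie(N_i)+\omega^{6/5}\big[\mathcal E(X)-o(1)\big]+cP,\tag{8}$$

which proves (6). The last term shows that removing atoms from the droplets costs energy.

It remains to find wells of $\mathcal E$. As for Lagrange's triangle in celestial mechanics [10], we separate the centre of mass:

$$\mathcal E=Nw(X_{\rm cm})+\sum_{i<j}N_iN_j\,f(X_i-X_j),\qquad f=w/N+D .$$

At fixed $\xi=\cos^2\theta<1/3$, the minimum of $f$ over the distance is

$$\frac{5\,(3N)^{2/5}}{6N}\,\big[1+(\lambda^2-1)\xi\big]^{3/5}(1-3\xi)^{2/5}.\tag{9}$$

The logarithm of (9) is strictly concave in $\xi$, with slope $3(\lambda^2-3)/5$ at zero. For $\lambda>\sqrt3$, $f$ therefore has a circle of local minima at $z=0$, $\rho=(3N)^{1/5}$. A pair or an equilateral triangle places every separation on this circle at once, and so lies in a well.

To merge, a pair must pass the maximum of (9), located at $\xi=(\lambda^2-3)/[5(\lambda^2-1)]$. The path that follows the optimal distance attains this value. Inserting it and using (6) gives (3). Near threshold the bracket in (3) is $\frac3{100}(\lambda^2-3)^2$.

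For $N_1=N_2$, minimize $E$ over the even wavefunctions admissible for some $X=(X_1,-X_1)$ in a closed neighbourhood of the minima. The trap makes this problem compact, so a minimizer exists. By (8), as $\omega\to0$ its $X$ approaches the minima, $P\to0$, and $\chi_1\psi$ is a minimizing sequence for $e(N_1)$. By [9] it concentrates around a point within $O(s)$ of $\ell X_1$.

Recentre the balls at that point and its opposite. The new $X$ lies inside the neighbourhood, and fewer than $\sigma$ atoms lie outside the balls. Evenness fixes the cell populations, so every nearby even wavefunction with $N$ atoms is admissible. The minimizer is thus a local minimum among even functions, and by symmetry it solves the stationary eGPE. This class contains the mode in which the droplets slide oppositely along $z$. This completes (ii).

We turn to the number of droplets. For equal atom numbers we can rescale to $N_i=1$. Consider a local minimum of $\mathcal E$ with smallest distance $d$. Each diagonal $3\times3$ block of its Hessian has trace $\lambda^2+2$. Test the Hessian with parallel and opposite displacements of a closest pair along each eigenvector of $\nabla^2D(X_i-X_j)$, the matrix of second derivatives. Summing shows that the absolute eigenvalues of this matrix add up to at most $\lambda^2+2$. The matrix is traceless, so they add up to at least

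$$2\,|\nabla^2D\;\hat r|=\frac{8|\nabla D|}{d}=\frac{24\sqrt{1-2\xi+5\xi^2}}{d^5}\ge\frac{48}{\sqrt5\,d^5}.$$

Hence $d^{-5}\le\sqrt5\,(\lambda^2+2)/48$.

Following Onsager [11], spread each particle uniformly over a ball of radius $d/2$. The balls have no dipolar self-energy, and the mean-value property preserves their mutual energy. The bound $8\pi/3$ on the Fourier transform of $D$ then gives $U\le8\nu/d^3$. By (4),

$$\frac1\nu\sum_i(\rho_i^2+\lambda^2z_i^2)=\frac{3U}\nu\le\frac{\sqrt5}2(\lambda^2+2)\,d^2 .$$

Averaging over the balls adds $(\lambda^2+2)d^2/20$. Among sets of volume $\nu\pi d^3/6$, this average is smallest for a sublevel ellipsoid of $w$, where it equals $\frac35(\lambda\nu/8)^{2/3}d^2$. Comparing the two gives $\nu\le22(\lambda^2+2)^{3/2}/\lambda$. For larger $\nu$ there is no local minimum, and the proof of (i) applies.

Conversely, take a minimizer of $\mathcal E$ among planar configurations. We bound its spacing by the standard vacancy argument [12]. The energy of particle $i$, namely $\rho_i^2/2+\sum_jR_{ij}^{-3}$, cannot exceed its value at any other position in the plane. Average that position over a disc of radius $L$ about the origin, omitting discs of radius $L/(2\sqrt\nu)$ about the other particles. These remove at most a quarter of the area, so

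$$\sum_jR_{ij}^{-3}\le\frac{L^2}2+\frac{16\,\nu^{3/2}}{3L^3}.$$

The choice $L^5=16\nu^{3/2}$ gives

$$\sum_jR_{ij}^{-5}\le\Big(\sum_jR_{ij}^{-3}\Big)^{5/3}\le4.7\,\nu .$$

Since $D=\rho^{-3}-\frac92z^2\rho^{-5}+O(z^4)$, the Hessian for vertical displacements is $\lambda^2-9\mathcal L$. Here $\mathcal L$ is the graph Laplacian with weights $R_{ij}^{-5}$, and $\|\mathcal L\|\le9.4\,\nu$. The Hessian is positive for $\lambda^2\ge85\nu$. The compact set of planar minimizers then lies in a well of $\mathcal E$, and (6) completes (iii).

The same Hessian gives the exact buckling thresholds of the small crystals of Ref. [6]. In-plane force balance reads $3\mathcal Lx=x$, so the threshold $\lambda^2$ is three times the ratio of the largest eigenvalue of $\mathcal L$ to that of $x$. For a regular $\nu'$-gon of unit radius the eigenvalues are

$$\sum_{j=1}^{\nu'-1}\frac{1-\cos(2\pi jk/\nu')}{[2\sin(\pi j/\nu')]^5},$$

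with $k=1$ corresponding to $x$. A central droplet adds 1 for $k\neq0$ and contributes an eigenvalue $\nu'+1$. The square, pentagon, centred pentagon and centred hexagon thus buckle below $\lambda=2.26$, $2.56$, $3.20$ and $3.05$, respectively.

The value $\sqrt3$ lies at the lower edge of the interval measured in Ref. [5], but it should not be read as a prediction for that experiment. There the point-dipole spacing is about $3\,\mu$m, comparable to the droplet length, and the general condition (5) must be used. For a planar array it requires $\lambda^2\ge p$. The rigid-droplet breathing and tilting frequencies are then $\omega_B^2=(p+2)\omega_r^2$ and $\omega_T^2=(\lambda^2-p)\omega_r^2$, so that

$$\omega_B^2+\omega_T^2=\omega_z^2+2\omega_r^2$$

at any trap strength. For two mirror-symmetric droplets, put $S=\sum_i(\langle z^2\rangle_i-\langle x^2\rangle_i)$, with moments taken about each centre. Then $U_{12}/(N_1N_2)=d^{-3}-\frac92Sd^{-5}+\dots$, which gives $p=3-15S/d^2+O(d^{-4})$. Elongation therefore weakens the necessary condition.

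Our result also separates two thresholds that Ref. [5] identifies. In weak traps the system is bistable for *every* $\lambda$, by an argument like that of Ref. [13]. Since $\int|\psi|^4\le CN^{1/2}\|\nabla\psi\|^3$, we have $E\ge\frac14\|\nabla\psi\|^2$ whenever $\|\nabla\psi\|$ is below a fixed small constant. The oscillator ground state has energy $O(\omega)$, so this region contains a gas-like local minimum. It coexists with the droplet ground state, whose energy tends to $e(N)<0$. For $1/\sqrt2<\lambda\le\sqrt3$ a weak trap is thus bistable, yet holds no metastable array.

To conclude, we have derived a parameter-free aspect ratio for the onset of multi-droplet states, valid for all arrangements of well-separated droplets, together with the merging barrier and the $\lambda^2$ growth of the droplet number. A direct test would be to prepare an array in a weak oblate trap and lower $\omega_z$ until it merges.

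Two questions remain open. For $\lambda\le1/\sqrt2$, Eq. (9) excludes pairs, but Eq. (5) does not exclude larger arrays stretched along the field. We have also not located the critical point of Refs. [3–5] at finite trap strength, nor determined which of the allowed arrays a given ramp produces.

[1] H. Kadau *et al.*, Nature **530**, 194 (2016).

[2] L. Chomaz *et al.*, Phys. Rev. X **6**, 041039 (2016).

[3] R. N. Bisset, R. M. Wilson, D. Baillie and P. B. Blakie, Phys. Rev. A **94**, 033619 (2016).

[4] F. Wächtler and L. Santos, Phys. Rev. A **94**, 043618 (2016).

[5] I. Ferrier-Barbut, M. Wenzel, M. Schmitt, F. Böttcher and T. Pfau, Phys. Rev. A **97**, 011604(R) (2018).

[6] D. Baillie and P. B. Blakie, *Droplet crystal ground states of a dipolar Bose gas*, arXiv:1712.08610.

[7] G. E. Astrakharchik, G. Morigi, G. De Chiara and J. Boronat, *Ground state of low dimensional dipolar gases: linear and zigzag chains*, arXiv:0806.0039.

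[8] D. Podolsky, E. Shimshoni, G. Morigi and S. Fishman, *Buckling transitions and clock order of two-dimensional Coulomb crystals*, arXiv:1511.08814.

[9] A. Triay, *Existence of minimizers in generalized Gross-Pitaevskii theory with the Lee-Huang-Yang correction*, arXiv:1904.10672, Theorem 1 and its proof.

[10] R. Moeckel, Math. Z. **205**, 499 (1990).

[11] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[12] A. B. J. Kuijlaars and E. B. Saff, Trans. Amer. Math. Soc. **350**, 523 (1998).

[13] J. Bellazzini and L. Jeanjean, SIAM J. Math. Anal. **48**, 2028 (2016).
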